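# Soliton Delay in a Disordered Segment: Derivation from the Wave Equation and Interference of the Scatterers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the statistics of the delay of a nonlinear Schrödinger soliton in a disordered segment from the wave equation, with error bounds and without assuming independent acts of scattering. For any weak potential, and any amplitude and velocity of the soliton, the delay equals explicit linear and quadratic functionals of the potential plus a controlled remainder. For Poisson scatterers of strength $\varepsilon$ and fixed mean number this gives a compound Poisson law for lengths $\ln(1/\varepsilon)\lesssim L\ll\varepsilon^{-3}$. The law covers the crossover from position shifts to deceleration, and contains the universal distribution of Gredeskul et al. as a limit. At a fixed concentration, however small, the picture of independent scatterers fails: interference makes the variance of the velocity loss grow as $L\ln L$ instead of $L$. We find the coefficient and prove a Gaussian limit for $L\ll\varepsilon^{-4/11}$.

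## I. INTRODUCTION

A soliton that crosses a weak inhomogeneity is displaced and sheds some radiation. For the nonlinear Schrödinger equation (NLSE), Kivshar, Kosevich and Chubykalo [1] calculated both effects for one point scatterer by formal perturbation theory [2]. Their result was iterated for random arrays in Ref. [3], and extended random potentials were treated by Bronski [4] and Garnier [5]. These theories rest on an adiabatic hypothesis, which discards the later action of the emitted radiation on the soliton.

On this basis Gredeskul, Derevyanko, Kovalev and Prilepsky [6] replaced the soliton by a classical particle that loses velocity at each of a set of sparse Poisson scatterers. They found the distribution of its delay for $\varepsilon^2L\ll1$, when deceleration dominates the position shifts. For identical scatterers it depends only on their mean number $\Lambda$.

The hypothesis is delicate here. The radiation has amplitude of order $\varepsilon$. If it is present at a scatterer when the soliton arrives, it changes the velocity by an amount of order $\varepsilon^2$, as large as the effect being calculated. Moreover, deceleration dominates only for $L\gg1/\varepsilon$, so the radiation must be followed for a long time.

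The rigorous results known to us do not reach this accuracy. They concern very fast solitons [7], slowly varying media [8], or the first-order motion near one weak impurity [9]. At finite velocity the last of these holds for times of order $\ln(1/\varepsilon)$, with an error larger than $\varepsilon$.

In this paper we obtain three results for the NLSE itself.

1. We prove a second-order formula for the delay in an arbitrary weak potential (Theorem 1). The emission spectrum in it is that of the formal theories [1,4,5]. What is new is the bound on everything those theories discard.
2. We prove the law of Ref. [6] and extend it to all amplitudes and velocities, to strengths of either sign, to the crossover region, and to lengths well beyond $\varepsilon^{-2}$ (Theorem 2).
3. We show that a mean spacing $l$ large compared with the soliton width does not make the scatterers independent. The variance has a relative correction proportional to $(\ln L)/l$, which leads to a different limit law (Theorem 3).

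We separate the soliton from the radiation by the Bäcklund transformation. This idea is taken from work on the stability of solitons of the unperturbed NLSE [10].

Section II gives the equations of motion. In Sec. III we solve them for an arbitrary potential, and in Sec. IV we average over the disorder. The longer calculations are placed in Appendices A and B.

## II. A SOLITON IN A WEAK POTENTIAL

### A. General remarks

We consider

$$iu_t+u_{xx}+2|u|^2u=Vu,\qquad u(x,0)=a_0\,\mathrm{sech}[a_0(x+L)]\,e^{iv_0x/2},\tag{1}$$

with $a_0,v_0>0$. The potential is a real measure on $[0,L]$, for instance a sum of delta functions. Equation (1) is globally well posed in $H^1$. It conserves $\|u\|_2^2$ and $E(u)+\int V|u|^2$, where $E(u)=\int(|u_x|^2-|u|^4)$ [11]. We assume

$$\int|V|\le\kappa\le\kappa_0,\qquad L\ge C_0\ln(1/\kappa).\tag{2}$$

The last condition only keeps the launching point away from the scatterers, since $V$ need not fill the segment.

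The constants $\kappa_0,C_0,c$, and those implied by $O$ and $\lesssim$, depend only on $a_0,v_0$. The exponent $c>0$ may be decreased finitely many times, and $C_0$ is chosen so that $e^{-cL}\le\kappa^2$. We write $\langle f,h\rangle=\int\bar fh\,dx$. Until Sec. III D the potential is smooth, but no bound depends on its derivatives.

### B. Separation of the soliton and the radiation

Let the Zakharov–Shabat system

$$\partial_x\psi_1=\tfrac z2\psi_1+u\psi_2,\qquad \partial_x\psi_2=-\bar u\psi_1-\tfrac z2\psi_2\tag{3}$$

have a decaying solution at $z=a+iv/2$, $a>0$. The Bäcklund transformation and its inverse are

$$r=u+2a\frac{\psi_1\bar\psi_2}{|\psi|^2},\quad \chi=\frac{(-\bar\psi_2,\bar\psi_1)}{|\psi|^2};\qquad u=r+2a\frac{\chi_1\bar\chi_2}{|\chi|^2},\quad\psi=\frac{(\bar\chi_2,-\bar\chi_1)}{|\chi|^2}.\tag{4}$$

The vector $\chi$ solves (3) with $r$ in place of $u$, and grows at both ends. Let $\chi^-$ and $\chi^+$ be the solutions of that system which behave as $(e^{zx/2},0)$ at $-\infty$ and as $(0,e^{-zx/2})$ at $+\infty$. For small $r$ they are independent, and we can normalize $\psi$ so that $\chi=e^\beta\chi^-+e^{-\beta}\chi^+$. Put

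$$Z=zx+2\beta=y+i\theta,\qquad y=a(x-X),\qquad\Theta=\theta|_{x=X},\qquad Q=\mathrm{sech}\,y .\tag{5}$$

For $r=0$ the field is the soliton $u^s=aQe^{i\theta}$. Thus $r$ is the radiation, and $X$ is the usual position of the soliton in inverse scattering theory.

We use two classical facts [10,12]. The first is the pair of trace formulas

$$\|u\|_2^2=2a+\|r\|_2^2,\qquad E(u)=E_s+E(r),\qquad E_s=\tfrac12av^2-\tfrac23a^3 .\tag{6}$$

The second is that for $V=0$ the eigenvalue $z$ is constant, $Z_t=iz^2$, and $r$ solves the unperturbed NLSE.

Set $M=\|r\|_{H^1}$ and $N=\|r\|_\infty\lesssim M$. Appendix A shows that for small $M$ the field is within $O(M)$ of $u^s$ and $\int\psi_1\psi_2\ne0$, so the eigenvalue is simple. By the implicit function theorem, $(z,\beta,r)$ then remain smooth coordinates as long as $M$ and $|z-z_0|$ stay small.

### C. Equations of motion

Introduce $w=\int e^{-c|x-X|}|V|\,dx$, $U=a^2\int VQ^2dx$, and the source

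$$g=\int V(x')\,g_{x'}\,dx',\qquad g_{x'}(x)=-\tfrac12e^{i\theta(x)}\,\partial_{x'}^2\big[Q(y(x'))\,e^{-a|x-x'|}\big].\tag{7}$$

Let $\dot g$ denote the derivative of $g$ along the free motion $Z_t=iz^2$ at fixed $z$. Each $g_{x'}$ is a delta function at $x'$ plus an exponentially decaying tail. The measures $g_{x'}$, $\dot g_{x'}$ and their derivatives in $(z,X,\Theta)$ have total variation $O(e^{-c|x'-X|})$.

In Appendix A we prove that, while $M$ and $|z-z_0|$ are small,

$$\frac{da}{dt}=\mathrm{Im}\langle g,r\rangle+O(wM^2),\qquad\frac{d(E_s+U)}{dt}=-2\,\mathrm{Re}\langle\dot g,r\rangle+O(wM^2+w^2M),\tag{8}$$

$$\frac{dX}{dt}=v+O(wM+\kappa N^2),\qquad\frac{d\Theta}{dt}=a^2+\frac{v^2}4+O(w+\kappa N^2),\tag{9}$$

$$ir_t+r_{xx}+2|r|^2r=g+f_1+f_2,\qquad\|f_1\|_1\lesssim\kappa N+wM,\quad\|f_2\|_2\lesssim wM.\tag{10}$$

The soliton no longer appears on the left of (10). This is what makes long times accessible.

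## III. THE TRANSMISSION THROUGH A SEGMENT

### A. Size of the radiation

While (8)–(10) hold we have $dX/dt\ge v_0/2$, and hence $\int w\,dt\lesssim\kappa$. Let $M_*$ be the maximum of $M$ up to the current time. By (8), both $a$ and $E_s+U$ change by $O(\kappa M_*)$. Also $\int V|u|^2=U+O(\kappa M)$.

The conservation laws and (6) now give $\|r\|_2^2+|E(r)|\lesssim\kappa M_*$. Since $\|r\|_4^4\lesssim M^4$, it follows that $M_*^2\lesssim\kappa M_*$. Using also $U(0)\lesssim\kappa^3$, we obtain

$$M\lesssim\kappa,\qquad|a-a_0|\lesssim\kappa^2,\qquad|v-v_0|\lesssim w+\kappa^2 .\tag{11}$$

For small $\kappa_0$ these bounds improve the assumed smallness, so by continuity they hold for all $t\ge0$. In particular, the soliton is transmitted.

Let $t'$ be the time at which $X=x'$. Integrating (9) gives

$$|X(s)-x'-v_0(s-t')|+\big|\Theta(s)-\Theta(t')-(a_0^2+\tfrac14v_0^2)(s-t')\big|\lesssim\kappa+\kappa^2|s-t'|.\tag{12}$$

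### B. Secondary radiation

Write $r=r_1+r_2$, where

$$r_1(t)=-i\int_0^te^{i(t-s)\partial_x^2}g(s)\,ds .$$

The part $r_2$ contains all rescattering and self-interaction of the radiation. Let $T\lesssim L$ be the time at which $X=2L$.

The one-dimensional Strichartz inequality [11] bounds a solution of the linear Schrödinger equation in $L^4_tL^\infty_x$ by the $L^2$ norm of its data plus the norm of the source in $L^{4/3}_tL^1_x+L^1_tL^2_x$. The cubic term in (10) has $L^1$ norm $O(\kappa^2N)$, and $\|w\|_{L^{4/3}_t}\lesssim\kappa$. On any time interval $J$ we therefore have

$$\|N\|_{L^4(J)}\lesssim\kappa+\kappa|J|^{1/2}\|N\|_{L^4(J)} .$$

The last term can be absorbed if $|J|$ is a small multiple of $\kappa^{-2}$. Adding such intervals gives $\|N\|_{L^4(0,T)}\lesssim\kappa(1+\kappa^2L)^{1/4}$. By Hölder's inequality, for $t\le T$,

$$\int_0^t\frac{N(s)\,ds}{\sqrt{t-s}}\lesssim b,\qquad b:=\kappa L^{1/4}(1+\kappa^2L)^{1/4}.\tag{13}$$

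The free propagator maps measures to $L^\infty$ with norm $O(|t|^{-1/2})$. Hence $f_1$ and the cubic term contribute $O(\kappa b)$ to $\|r_2\|_\infty$. The term $f_2$ contributes $O(\kappa^2)$ in $L^4_tL^\infty_x$. Consequently

$$\int_0^Tw\,\|r_2\|_\infty\,dt\lesssim\kappa^2b .\tag{14}$$

Thus $r$ may be replaced by $r_1$ in the time integrals of (8), with error $O(\kappa^2b)$. After time $T$, the quantities $a$ and $E_s+U$ change by only $O(\kappa^2e^{-cL})$.

### C. Primary radiation

The integral of $\langle g,r_1\rangle$ up to time $t$ equals $\iint V(x')V(x'')P\,dx'dx''$, where

$$P=-i\int_0^tdt_1\int_0^{t_1}ds\,\big\langle g_{x'}(t_1),\,e^{i(t_1-s)\partial_x^2}g_{x''}(s)\big\rangle .\tag{15}$$

The steps below apply equally with $\dot g_{x'}$ in place of $g_{x'}$.

For fixed $x'$, compare the soliton with the free soliton of eigenvalue $z_0$ that has center $x'$ and phase $\Theta(t')$ at time $t'$. Mark its quantities by a tilde, and let $t'',\tilde t''$ be the times at which the two solitons pass $x''$. By (11) and (12), in total variation,

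$$\|g_{x''}(s)-\tilde g_{x''}(s)\|\lesssim\min(1,\kappa+\kappa^2|s-t'|)\big(e^{-c|s-t''|}+e^{-c|s-\tilde t''|}\big).$$

The same bound holds with $x''=x'$. Use $|s-t'|\le|s-t_1|+|t_1-t'|$ and

$$|t_1-s|^{-1/2}\min(1,\kappa^2|t_1-s|)\le\kappa .$$

These show that replacing $g$ by $\tilde g$ changes $P$ by $O(\kappa)$, uniformly in $x',x'',t$. Distant pairs do lose their phase relation, but dispersion weakens them by a compensating factor.

Next we change the limits in (15).

- Extending both integrations to $-\infty$ costs $O(e^{-cL})$.
- If $x'<X(t)$ we extend $t_1$ to $+\infty$, and otherwise we drop the pair. Either step costs $O(e^{-c|X-x'|})$.
- The complete integral depends only on $x'-x''$ and is bounded. For $x''>x'$ it is $O(e^{-c(x''-x')})$, because $s<t_1$. So pairs with $x''>X$ can be dropped at the same cost.

Up to $O(\kappa^3+\kappa w)$, we are left with a free soliton crossing the whole potential $W=V1_{x<X}$. As the kernel is bounded, it suffices to calculate for smooth $W$. In the rest of this subsection $a,v$ stand for $a_0,v_0$, and the free soliton passes $x=0$ at $t=0$ with $\Theta=0$.

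Put $\Gamma(k,t)=\int_{-\infty}^te^{ik^2s}\hat g(k,s)\,ds$, where $\hat g=\int e^{-ikx}g\,dx$. Then $\hat r_1=-ie^{-ik^2t}\Gamma$ and $\hat g=e^{-ik^2t}\Gamma_t$, and now $\dot g=g_t$. With $\gamma(k)=\Gamma(k,\infty)$, Plancherel's identity gives

$$\int\mathrm{Im}\langle g,r_1\rangle dt=-\frac1{4\pi}\int|\gamma|^2dk,\qquad2\,\mathrm{Re}\int\langle\dot g,r_1\rangle dt=\frac1{2\pi}\int k^2|\gamma|^2dk .\tag{16}$$

In the second formula the additional term $-i\int\bar\Gamma_{tt}\Gamma\,dt=i\int|\Gamma_t|^2dt$ is imaginary and drops out.

Define

$$\Omega=k^2+a^2-\frac{v^2}4,\qquad q=\frac{(k-v/2)^2+a^2}v .$$

From (7), $\hat g=-\dfrac a{vq}\,e^{i(a^2-v^2/4)t}\displaystyle\int e^{-i(k-v/2)x}QW_{xx}\,dx$. The time integral is the Fourier transform of a hyperbolic secant, and we find

$$\gamma(k)=\frac{\pi q}{v^2}\,\mathrm{sech}\frac{\pi\Omega}{2av}\int e^{iqx}W(x)\,dx .\tag{17}$$

Since $dE_s=av\,dv+(v^2/2-2a^2)\,da$, the two quantities (16) combine into the velocity loss $(2\pi av)^{-1}\int\Omega|\gamma|^2dk$. This equals $\iint G(x-x')W(x)W(x')\,dx\,dx'$, where

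$$G(d)=\frac\pi{2av^5}\int\Omega\,q^2\,\mathrm{sech}^2\frac{\pi\Omega}{2av}\,\cos(qd)\,dk .\tag{18}$$

### D. The delay

Integrate (8), insert these results, and expand $E_s$ about $(a_0,v_0)$ using (11). For all $t\ge0$,

$$v(t)-v_0=-\frac{a_0}{v_0}\int V\,\mathrm{sech}^2[a_0(x-X)]\,dx-\iint_{x,x'<X}G(x-x')V(x)V(x')\,dx\,dx'+O(\kappa w+\kappa^2b).\tag{19}$$

By (9) and (11),

$$\frac{dt}{dX}=\frac1{v_0}-\frac{v-v_0}{v_0^2}+O(\kappa w+\kappa^3).$$

We integrate this over $-L<X<L_1$, where $L_1\ge L$ is the position of a detector, and use $\int w\,dX\lesssim\kappa$.

It remains to remove the smoothness assumption. Approximate a measure $V$ weakly by smooth potentials on $[0,L]$ that satisfy (2). The solutions are bounded in $H^1$. By compactness, uniqueness and conservation of $\|u\|_2$, they converge in $L^2$ uniformly on bounded time intervals. The eigenvalue $z$ and the constant $\beta$ are continuous in $u\in L^2$, the bound $dX/dt\ge v_0/2$ is preserved, and all our kernels are continuous. So the estimates pass to the limit.

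From now on $a,v$ denote the incident values. We have proved the following.

**Theorem 1.** *Let $V$ be any real measure on $[0,L]$ satisfying (2). For every $L_1\ge L$ the center $X$ reaches $L_1$ later than the free soliton by*

$$\Delta T(L_1)=\frac1{v^3}\int[1+\tanh a(L_1-x)]\,V(dx)+\frac1{v^2}\iint[L_1-\max(x,x')]\,G(x-x')\,V(dx)V(dx')+O(\kappa^2+\kappa^2bL_1),\tag{20}$$

*with $b=\kappa L^{1/4}(1+\kappa^2L)^{1/4}$. Whenever $X\ge2L$, the velocity of the soliton is*

$$v_{\rm out}=v-\iint G(x-x')\,V(dx)V(dx')+O(\kappa^2b).\tag{21}$$

Put $\zeta=G(0)/v$. Appendix B shows that $\zeta>0$ for all $a,v$. For a single scatterer, with $L=C_0\ln(1/|\varepsilon|)$, Eq. (21) gives the velocity map $v\to v(1-\zeta\varepsilon^2)$ with error $O(|\varepsilon|^3\ln^{1/4}(1/|\varepsilon|))$.

Any other definition of the center that is Lipschitz in $u$ changes $\Delta T$ by $O(\kappa)$. This is negligible when deceleration dominates.

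## IV. STATISTICAL PROPERTIES OF THE DELAY

### A. The random scatterers

Let $V=\sum_{j=1}^n\varepsilon_j\delta(x-x_j)$. The points form a Poisson process on $[0,L]$ with mean number $\Lambda=L/l\ge1$. The strengths are independent of the points and of each other, identically distributed, and bounded by $|\varepsilon_j|\le\varepsilon$. Write $m_p=\mathbb E\,\varepsilon_j^p$, and assume $L\ge C_0\ln(1/\varepsilon)$.

For $n=0$ there is no delay. Otherwise Theorem 1 applies with $\kappa=n\varepsilon$ on the event $\mathcal A=\{n\varepsilon\le\kappa_0\}$. By Markov's inequality for $e^n$, this event fails with probability at most $\exp(2\Lambda-\kappa_0/\varepsilon)$.

Interference enters through sums $S=\sum_{i\ne j}\varepsilon_i\varepsilon_jH(x_i,x_j)$ with symmetric $H$. In terms of the orthogonal Poisson–Itô integrals $I_1,I_2$ [13],

$$S=\frac{m_1^2}{l^2}\iint H+I_1\Big(\frac{2m_1\varepsilon_1}l\int H(x_1,x')\,dx'\Big)+I_2(\varepsilon_1\varepsilon_2H).\tag{22}$$

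Here $\mathbb E I_1(f)^2=\|f\|^2$ and $\mathbb E I_2(f)^2=2\|f\|^2$, with norms taken in the intensity measure.

We need two properties of $G$, both derived in Appendix B. Its primitive is bounded, and for $d\to+\infty$

$$G(d)=\frac{G_\infty}{\sqrt d}\cos\Big(\frac{a^2d}v+\frac\pi4\Big)+O(d^{-3/2}),\qquad G_\infty=\frac{\pi^{3/2}a^5}{2v^{13/2}}\,\mathrm{sech}^2\frac{\pi a}{2v}.\tag{23}$$

This slow decay comes from the radiation with $k\approx v/2$, which travels with the soliton. It implies

$$\iint_{[0,L]^2}G(x-x')^2\,dx\,dx'=G_\infty^2L\ln L+O(L).\tag{24}$$

### B. Sparse scatterers

Take $L_1=L$, write $\Delta T=\Delta T(L)$ and $T_0=L/v$, and define

$$\tau=\sum_j\Big[\frac{2\varepsilon_j}{v^3}+\zeta\varepsilon_j^2T_0\Big(1-\frac{x_j}L\Big)\Big].\tag{25}$$

The difference $\Delta T-\tau$ has three parts.

- Replacing the hyperbolic tangent in (20) by one costs $O(\varepsilon/l)$ in the mean.
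- The off-diagonal terms form a sum (22) with $H=v^{-2}[L-\max(x,x')]\,G(x-x')$. Integration by parts gives $|\int H\,dx'|\lesssim L$, and (24) gives $\iint H^2\lesssim L^3\ln L$. So this sum has root mean square $O(\Lambda^2\varepsilon^2+\Lambda\varepsilon^2\sqrt{L\ln L})$.
- The remainder in (20) is averaged using $\mathbb E n^p\lesssim\Lambda^p$.

Adding these gives the following result.

**Theorem 2.** *For the scatterers of Sec. IV A,*

$$\mathbb E\big[|\Delta T-\tau|\,1_{\mathcal A}\big]\lesssim\frac{\Lambda\varepsilon}L+\Lambda^2\varepsilon^2+\Lambda\varepsilon^2\sqrt{L\ln L}+\Lambda^3\varepsilon^3L^{5/4}(1+\Lambda^2\varepsilon^2L)^{1/4}.\tag{26}$$

*In particular, if $\Lambda$ is fixed, $\varepsilon\to0$ and $\varepsilon^3L\to0$, then $(\Delta T-\tau)/(\varepsilon+\varepsilon^2L)\to0$ in probability.*

The variable $\tau$ is compound Poisson, with cumulants

$$\Lambda\,\mathbb E\int_0^1\big(2\varepsilon_1v^{-3}+\zeta\varepsilon_1^2T_0\xi\big)^p\,d\xi,\qquad p=1,2,\dots$$

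For identical repulsive scatterers put

$$\tilde\tau=\frac\tau{\zeta\varepsilon^2T_0},\qquad\mu=\frac{L_c}L,\qquad L_c=\frac2{\zeta\varepsilon v^2}.$$

Then $\tilde\tau$ is a Poisson sum of variables uniform on $[\mu,\mu+1]$. The standard formula for sums of uniform variables gives its density,

$$\rho(\tilde\tau)=e^{-\Lambda}\Big[\delta(\tilde\tau)+\sum_{n\ge1}\sum_{j=0}^n\frac{(-1)^j\Lambda^n\,(\tilde\tau-n\mu-j)_+^{n-1}}{j!\,(n-j)!\,(n-1)!}\Big].\tag{27}$$

At $\mu=0$ this is the universal function of Ref. [6]. By Theorem 2, that function is the limit law of the NLSE delay throughout $\varepsilon^{-1}\ll L\ll\varepsilon^{-3}$, for every ratio $a/v$. This range includes $\varepsilon^2L\gg1$, where the delay is much longer than the duration of the soliton. For $L\sim L_c$ the limit law is (27).

The bound (26) also allows $\Lambda\to\infty$. For identical scatterers, $\tau$ has standard deviation of order $\sqrt\Lambda\,(\varepsilon+\varepsilon^2L)$. The right side of (26) is negligible on this scale when

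$$l/\ln L\to\infty,\qquad\Lambda^{5/2}\varepsilon L^{1/4}(1+\Lambda^2\varepsilon^2L)^{1/4}\to0 .$$

The delay is then asymptotically Gaussian, with the mean and variance of $\tau$. The logarithm in the first condition reflects a real effect, as we now show.

### C. Finite concentration

Let $Y=v-v_{\rm out}$, evaluated at $X=2L$, and set $Y=0$ outside $\mathcal A$. Assume $l\ge1$ and $\varepsilon L^{11/4}\to0$. The remainder in (21) and the contribution from outside $\mathcal A$ then have root mean square $o(\varepsilon^2\sqrt\Lambda)$. To this accuracy $Y$ equals

$$Y_2=G(0)\sum_j\varepsilon_j^2+S,\qquad H=G(x-x').$$

The same is true of $v^2\Delta T(L_1)/L_1$ for any $L_1\ge\varepsilon^{-2}$. Indeed, by (20) its additional error is $O(\kappa/L_1+\kappa^2L/L_1)$.

The first-order Poisson–Itô kernel of $Y_2$ is $G(0)\varepsilon_1^2+O(\varepsilon^2/l)$. Equations (22) and (24) therefore give

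$$\mathrm{Var}\,Y_2=\Lambda\,G(0)^2\Big[m_4+m_2^2\,\frac{l_*}l\ln L+O\Big(\frac{\varepsilon^4}l\Big)\Big],\qquad l_*=\frac{2G_\infty^2}{G(0)^2}.\tag{28}$$

The model of independent scatterers produces only the term $m_4$. For heavy solitons ($a\gg v$), Appendix B gives $l_*\simeq2\pi/a$, several times the soliton width.

Now fix $l$ and the distribution of $\varepsilon_j/\varepsilon$, with $m_2\neq0$, and let $L\to\infty$. By (18), $\iint G(x-x')\,dx\,dx'=O(1)$, so the mean of $S$ is $O(\varepsilon^2)$. The $I_1$ terms are of order $\varepsilon^2\sqrt L$, and the $I_2$ term dominates.

We apply Theorem 2 of Peccati and Taqqu [13]. For bounded symmetric kernels $f$ supported on sets of finite measure, it states that $I_2(f)$ tends to a standard Gaussian variable if $2\|f\|^2\to1$ and the quantities

$$\iint f^4,\qquad\int\Big(\int f^2\Big)^2,\qquad\|f\circ f\|^2$$

tend to zero. Here $f\circ f$ is the kernel of the squared integral operator.

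In our case $f$ is a bounded multiple of $G/\sqrt{L\ln L}$. By (23), over $[-L,L]$ we have $\int G^4\lesssim1$, $\int G^2\lesssim\ln L$ and $\int|G|\lesssim\sqrt L$. The first two quantities are therefore $O(1/L)$. The last integral bounds the operator norm of $G$, so $\|f\circ f\|^2\le\|f\|_{\rm op}^2\|f\|^2\lesssim1/\ln L$. We arrive at the following law.

**Theorem 3.** *Fix $l\ge1$ and the distribution of $\varepsilon_j/\varepsilon$, with $m_2\ne0$. Let $\varepsilon\to0$, with $L\ge C_0\ln(1/\varepsilon)$ and $\varepsilon L^{11/4}\to0$. Then*

$$\frac{Y-\Lambda\,G(0)\,m_2}{\sqrt2\,G_\infty\,m_2\,l^{-1}\sqrt{L\ln L}}\longrightarrow\mathcal N(0,1)\tag{29}$$

*in distribution. The same holds with $v^2\Delta T(L_1)/L_1$ in place of $Y$, for any $L_1\ge\varepsilon^{-2}$.*

Independent scatterers thus give the correct mean. At every fixed concentration they underestimate the fluctuations by an unbounded factor.

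## V. CONCLUSION

We have expressed the delay and the velocity loss of an NLSE soliton through an arbitrary weak potential, with a bound that accounts for all secondary radiation. For a fixed mean number of scatterers this proves the distribution proposed in Ref. [6], extends it through the crossover, and carries it to lengths $L\ll\varepsilon^{-3}$. At finite concentration, radiation that travels with the soliton correlates distant scatterers, and the variance acquires a factor $\ln L$.

The method requires the total strength $\Lambda\varepsilon$ to be small, and our constants are not uniform in the limits of very light or very heavy solitons. Theorem 3 concerns the outgoing velocity and the delay at a distant detector. In its range of lengths, the delay at the exit of the segment is still governed by the position shifts. We have not reached the regime $\Lambda\varepsilon^2\sim1$ of Refs. [3–5], where the soliton parameters change by amounts of order one.

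## APPENDIX A: DERIVATION OF THE EQUATIONS OF MOTION

We write $f^\sharp=e^{-a|\cdot|}*f$ and $R=|r|+|r|^\sharp$, so that $\|R\|_\infty\lesssim N$ and $\|R\|_2\lesssim M$. A superscript $s$ denotes the value at $r=0$ with the same $Z$. Primes on $Q$ and $Q^2$ denote derivatives in $y$.

**The eigenfunction.** Put $\chi^-=e^{zx/2}(A_-,B_-)$ and $\chi^+=e^{-zx/2}(B_+,A_+)$. Then

$$\partial_xA_-=rB_-,\quad\partial_xB_-=-zB_--\bar rA_-,\qquad\partial_xA_+=-\bar rB_+,\quad\partial_xB_+=zB_++rA_+ .$$

Iterating the integral equations gives $A_\pm=1+O(M^2)$ and $|B_\pm|\lesssim|r|^\sharp$. It also shows that $B_\pm$ differ from their first iterates by $O(M^2)$. Both $O(M^2)$ bounds hold with one $x$ derivative as well. We have

$$\chi=(e^{Z/2}A_-+e^{-Z/2}B_+,\ e^{Z/2}B_-+e^{-Z/2}A_+).$$

By (4), $|\psi|^2$ is therefore comparable to $Q$, and

$$|\psi-\psi^s|\lesssim MQ^{1/2},\qquad|u-u^s|\lesssim MQ+R,\qquad|\psi_1\psi_2-\psi_1^s\psi_2^s|\lesssim Q(MQ+R).\tag{A1}$$

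Let $p_\pm$ be the first iterates of $e^{\mp i\theta}B_\pm$, and put $\phi=p_++\bar p_-$. The equations above give $\phi_x=a(p_+-\bar p_-)$ and $\phi=-(e^{-i\theta}r)^\sharp$. Furthermore,

$$|\chi|^2=2\cosh y\,[1+Q\,\mathrm{Re}\,\phi+O(M^2)],\qquad\chi_1\chi_2=1+e^yp_-+e^{-y}p_++O(M^2\cosh y).$$

Since $\psi_1\psi_2=-\overline{\chi_1\chi_2}/|\chi|^4$ and $Q''=Q-2Q^3$, we obtain

$$-4\psi_1\psi_2=Q^2+\partial_y(Q'\,\mathrm{Re}\,\phi-iQ\,\mathrm{Im}\,\phi)+O(M^2Q).\tag{A2}$$

This expansion can be differentiated once, with the same remainder. In particular, $I=\int\psi_1\psi_2\,dx=-1/(2a)+O(M^2)$. Put $\varrho=\psi_1\psi_2/I$.

**The eigenvalue.** The unperturbed flow is known in our coordinates. By the chain rule we need only add the variations $\delta$ caused by $\delta u=-iVu$.

Let $D=\psi_2\delta\psi_1-\psi_1\delta\psi_2$. Equation (3) gives $(\psi_1\psi_2)_x=u\psi_2^2-\bar u\psi_1^2$ and

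$$D_x=\delta z\,\psi_1\psi_2+\delta u\,\psi_2^2+\delta\bar u\,\psi_1^2=I(\delta z\,\varrho-iV\varrho_x).$$

As $D$ vanishes at both ends,

$$\delta z=i\int V\varrho_x\,dx,\qquad D(x)=-iI\int V(x')\varrho_x(x')\Big[1_{x>x'}-\int_{-\infty}^x\varrho\Big]dx'.\tag{A3}$$

Put $J_0=\int V(Q\phi)_{xx}$ and $J_1=\int V(Q'\phi)_{xx}$. Equations (A2) and (A3) give

$$\frac{da}{dt}=\tfrac12\mathrm{Im}\,J_0+O(wM^2),\qquad\frac{dv}{dt}=a^2\int V(Q^2)'+\mathrm{Re}\,J_1+O(wM^2).$$

By (7), $2\langle g,r\rangle=J_0$ and $2\langle\dot g,r\rangle=-i(a^2-v^2/4)J_0-avJ_1$. This proves the first equation of (8), and shows that

$$\frac{dE_s}{dt}=a^3v\int V(Q^2)'-2\,\mathrm{Re}\langle\dot g,r\rangle+O(wM^2).$$

By the first equation of (9), proved below, $dU/dt=-a^3v\int V(Q^2)'+O(w^2M+wM^2)$. The second equation of (8) follows.

**Bounds on $D$.** Split the bracket in (A3) as

$$(1_{x>x'}-1_{x>X})+\Big(1_{x>X}-\int_{-\infty}^x\varrho\Big).$$

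The first part vanishes unless $x$ lies between $X$ and $x'$, and then $Q(y(x'))/Q(y(x))\lesssim e^{-a|x-x'|}$. The second part is, up to sign, the integral of $\varrho$ over the half-line leading from $x$ away from $X$. The same inequality holds for the points $x'$ of that half-line.

By (A1), $\varrho$ and $\varrho_x$ are $O(Q(Q+R))$, and they differ from their soliton values by $O(Q(MQ+R))$. Hence $\mathcal D=D/|\psi|^2$ satisfies

$$|\mathcal D|\lesssim[|V|(Q+R)]^\sharp+w(Q+R)^\sharp,\qquad|\mathcal D-\mathcal D^s|\lesssim[|V|(MQ+R)]^\sharp+w(MQ+R)^\sharp.\tag{A4}$$

**The center and the phase.** Let $\mathcal W$ be the Wronskian of $\chi^-$ and $\chi^+$. By (4), $\psi_1e^{-zx/2}\to e^\beta/\mathcal W$ at $-\infty$, and $\psi_2e^{zx/2}\to-e^{-\beta}/\mathcal W$ at $+\infty$. Also, $|\psi_1|$ is comparable to $|\psi|$ for $y\le1$, and so is $|\psi_2|$ for $y\ge-1$. Integrating the logarithmic derivatives given by (3), we obtain for $x$ near $X$

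$$Z(x)=\ln\Big(-\frac{\psi_1}{\psi_2}\Big)(x)-\int_{-\infty}^x\frac{u\psi_2}{\psi_1}+\int_x^\infty\frac{\bar u\psi_1}{\psi_2}\pmod{2\pi i}.$$

Varying at fixed $x$ and then setting $x=X$ gives

$$\delta Z(X)=\frac D{\psi_1\psi_2}\Big|_X+\int_{-\infty}^X\Big(iV\frac{u\psi_2}{\psi_1}+\frac{uD}{\psi_1^2}\Big)+\int_X^\infty\Big(iV\frac{\bar u\psi_1}{\psi_2}+\frac{\bar uD}{\psi_2^2}\Big).$$

In their ranges of integration, $u$ and the ratios $\psi_2/\psi_1$, $\psi_1/\psi_2$ are $O(Q+R)$. They differ from their soliton values by $O(MQ+R)$. Together with (A1), (A4) and $Q^\sharp\lesssim e^{-c|x-X|}$, this yields

$$\delta Z(X)=\delta Z^s(X)+O(wM+\kappa N^2),\qquad\delta Z^s(X)=O(w).$$

At $r=0$ the functions $\psi_1\psi_2$, $u/\psi_1^2$ and $\bar u/\psi_2^2$ are real, and $D$ is imaginary by (A3). So $\delta Z^s(X)$ is imaginary. Since $\delta Z(X)=-a\,\delta X+i\,\delta\theta(X)$, both equations (9) follow.

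**The radiation.** Varying (4) gives

$$\delta r=-iVu+\frac{\delta a}a(r-u)+2a\,\frac{\mathcal D\bar\psi_2^2-\bar{\mathcal D}\psi_1^2}{|\psi|^2}.$$

We have $|\delta a|\lesssim wM$. By (A1) and (A4), $\delta r-\delta r^s$ is the sum of a term with $L^1$ norm $O(\kappa N+wM)$ and a term with $L^2$ norm $O(wM)$.

To identify $\delta r^s$, note that $\delta\|u\|_2^2=0$. By (6) and (8),

$$\mathrm{Re}\langle\delta r,r\rangle=-\delta a=\mathrm{Re}\langle-ig,r\rangle+O(wM^2).$$

This holds for every small $r\in H^1$ at fixed $Z$. Replace $r$ by $\sigma r$, divide by $\sigma$, and let $\sigma\to0$. We find $\delta r^s=-ig$, which proves (10).

## APPENDIX B: PROPERTIES OF THE KERNEL

Since $q\ge a^2/v$, integrating (18) in $d$ gives a bounded function. The phase $q(k)$ is quadratic with its minimum at $k=v/2$, and the amplitude is a Schwartz function. The stationary phase formula therefore gives (23).

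Put $\alpha=2a/v$, $p=2k/v$, $s=p^2-1+\alpha^2$ and $K=\mathrm{sech}^2(\pi s/4\alpha)$. Then

$$\zeta=\frac{\pi F}{256\,av},\qquad F=\int s\,[(p-1)^2+\alpha^2]^2K\,dp .$$

The limits $\zeta\simeq4a^2/(3v^4)$ for $a\ll v$ and $\zeta\simeq2\pi v^{-2}(a/v)^{11/2}e^{-\pi a/v}$ for $a\gg v$ agree with Ref. [6]. The second limit and (23) give $l_*\simeq2\pi/a$.

For $\alpha\ge1$ we have $s\ge0$, so $F>0$. For $\alpha<1$, fold the negative half-line onto the positive one:

$$F=4\int_{\alpha^2-1}^\infty(s^2+2s)K\,ds+2\int_0^\infty s\,[(p-1)^2+\alpha^2]^2K\,dp .$$

Since $K$ is even in $s$, the first term is at least $4\int_0^\infty s^2K\,ds=64\alpha^3/(3\pi)>6.7\alpha^3$.

The second integrand is negative only where $s<0$. There $0\le p<1$ and $1-p\le1-p^2=|s|+\alpha^2$, so

$$[(p-1)^2+\alpha^2]^2\le(1-p)^2(2s^2+4\alpha^2)+\alpha^2 .$$

The inequality $\cosh^2t\ge1+t^2+t^4/3$ gives $|s|K\le2\alpha/\pi$ and $|s|^3K\le(\sqrt3/2)(4\alpha/\pi)^3$. The negative part of the second term is therefore at most

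$$2\Big[\frac{\sqrt3}3\Big(\frac4\pi\Big)^3+\frac{14}{3\pi}\Big]\alpha^3<5.4\alpha^3 .$$

Hence $\zeta>0$ for all $a,v>0$.

## REFERENCES

[1] Yu. S. Kivshar, A. M. Kosevich, O. A. Chubykalo, Sov. J. Low Temp. Phys. **13**, 251 (1987).

[2] D. J. Kaup, SIAM J. Appl. Math. **31**, 121 (1976); V. I. Karpman, E. M. Maslov, Sov. Phys. JETP **46**, 281 (1977).

[3] Yu. S. Kivshar, S. A. Gredeskul, A. Sánchez, L. Vázquez, Phys. Rev. Lett. **64**, 1693 (1990).

[4] J. C. Bronski, J. Nonlinear Sci. **8**, 161 (1998); J. Stat. Phys. **92**, 995 (1998).

[5] J. Garnier, SIAM J. Appl. Math. **58**, 1969 (1998).

[6] S. A. Gredeskul, S. A. Derevyanko, A. S. Kovalev, J. E. Prilepsky, *Soliton propagation through a disordered system: statistics of the transmission delay*, arXiv:0912.3392.

[7] J. Holmer, J. Marzuola, M. Zworski, arXiv:math/0602187; K. Datchev, J. Holmer, arXiv:0804.0395; C. C. Hogan, J. Murphy, arXiv:2310.06769.

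[8] W. K. Abou Salem, C. Sulem, arXiv:0806.2439; C. Muñoz, arXiv:1202.5807.

[9] J. Holmer, M. Zworski, *Slow soliton interaction with delta impurities*, arXiv:math/0702465.

[10] T. Mizumachi, D. Pelinovsky, arXiv:1011.5922; S. Cuccagna, D. E. Pelinovsky, arXiv:1302.1215; H. Koch, D. Tataru, *Multisolitons for the cubic NLS in 1-d and their stability*, Publ. Math. IHÉS (2024).

[11] T. Cazenave, *Semilinear Schrödinger Equations* (AMS, Providence, 2003).

[12] V. E. Zakharov, A. B. Shabat, Sov. Phys. JETP **34**, 62 (1972); L. D. Faddeev, L. A. Takhtajan, *Hamiltonian Methods in the Theory of Solitons* (Springer, Berlin, 1987).

[13] G. Peccati, M. S. Taqqu, Bernoulli **14**, 791 (2008).
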